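\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{times}
\usepackage{fullpage}
\usepackage[linesnumbered,ruled]{algorithm2e}

\def\OPT{\mathrm{OPT}}
\newcommand{\E}{\mathbf{E}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Multi-Hospital Kidney Exchange below the Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In pairwise kidney exchange, a hospital may hide some of its patient--donor pairs from the central program and match them on its own. Since 2010, the best approximation ratio known for truthful mechanisms with three or more hospitals has been $2$. It is achieved by Mix-and-Match, whose authors guessed that no randomized mechanism does better.

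We go below $2$ by viewing the problem as one of mechanism design with verification and without money. When hidden pairs are matched among themselves, we give a truthful-in-expectation $1.99$-approximation for any number of hospitals. In the original and more demanding model, a hospital can also reuse the reported pairs that the mechanism leaves unmatched. There we give a universally truthful $(2-\Omega(1/n))$-approximation for $n$ hospitals, which disproves the guess for every $n$. Both mechanisms run in polynomial time. Whether the gap can be made independent of $n$ in the second model remains open.
\end{abstract}

\section{Introduction}
Payments are the usual means of making a mechanism truthful, and in organ donation they are forbidden. A designer can still exploit the fact that some lies are impossible or costly. Fotakis, Krysta and Ventre \cite{FKV} developed this idea for combinatorial auctions. If a bidder cannot overstate her value for the set she receives, then truthfulness without money is equivalent to a monotonicity property of the allocation algorithm. We apply the idea to a problem in which no inspection takes place, but overstatement carries its own penalty.

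In multi-hospital kidney exchange, the vertices of a graph are patient--donor pairs and the edges are possible two-way exchanges. Each vertex belongs to one of $n$ agents, the hospitals. The designer wants a large matching. An agent wants many of her own vertices matched, and she may hide some of them and match them privately. Ashlagi, Fischer, Kash and Procaccia \cite{AFKP} gave a randomized truthful $2$-approximation, called Mix-and-Match. Among the open problems of their conference paper is the gap between this ratio and the lower bounds, with the guess that $2$ is the right answer for more than two agents. To the best of our knowledge, the ratio $2$ has not been improved for any $n\ge 3$.

We consider two versions of the problem. \emph{Without recourse}, hidden vertices can be matched only to one another. This describes a hospital that performs some transplants in house and enrolls its remaining pairs in the program. \emph{With recourse}, hidden vertices can also be matched to those reported vertices of the agent that the mechanism has left unmatched. The latter is the model of \cite{AFKP}, and it is the harder one for the designer.

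\subsection{Our contribution}
Call a set of vertices of an agent \emph{exportable} if she can give it up without reducing her maximum internal matching. By hiding vertices she can make a set look exportable when it is not, much as a bidder overbids. Without recourse, however, every two units of overstatement cost her one internal edge (Lemma~\ref{le:ver}). This loss plays the role of verification. We pair it with an analogue of the monotonicity of \cite{FKV}: whatever set an agent obtains by lying, the truth must give her a set at least as large as its truly exportable part (Theorem~\ref{thm:mono}).

Mix-and-Match splits the agents at random into two sides and discards the edges between different agents on the same side. No distribution over splits separates every pair of agents with probability more than $1/2+O(1/n)$. Our main construction passes this limit. It places some agents on \emph{both} sides, and uses an order on the agents to ensure that neither copy of an agent can affect what the other copy receives. An agent is then sometimes served twice, so the result need not be a matching. We prove that its average, scaled by $5/6$, lies in the matching polytope. Every pair of agents gets to trade with weight $17/30>1/2$.

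A second obstacle is that one internal edge can block two external ones. We handle it by letting some agents lend their internal edges to the others. Together, these ideas give a truthful-in-expectation mechanism without recourse whose ratio is $1.99$ for all $n$ (Theorem~\ref{thm:main}).

With recourse, we obtain a universally truthful mechanism with ratio $2-2/(85n+131)$ (Theorem~\ref{thm:rec}). Hence $2$ is not a lower bound for any number of agents, in either model. We stress that the bound $1.99$ is proved only without recourse. Section~\ref{sec:disc} explains what is missing for the other model.

\subsection{Related work}
Approximate mechanism design without money was put forward in \cite{PT}. Besides Mix-and-Match, \cite{AFKP} proves a lower bound of $2$ for deterministic mechanisms. Caragiannis, Filos-Ratsikas and Procaccia \cite{CFP} give a truthful-in-expectation $3/2$-approximation for two agents, and a lower bound of $5/4$. They also show that universally truthful mechanisms with an inclusion-maximality property cannot beat $2$; our mechanisms need not return maximal matchings. Esfandiari and Kortsarz \cite{EK} reduce the variance of Mix-and-Match and give an almost truthful deterministic version, both with ratio $2$. Hospitals' incentives in random and semi-random graphs are studied in \cite{AR,BG}. Cembrano, Klimm, Knaack and Merino \cite{CKKM} obtain ratio $2n/(n+1)$ in a different model, where agents own and hide edges and each edge benefits a single agent.

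The markets of Section~\ref{sec:markets} abstract the rule that \cite{AFKP} applies to a fixed split. They are also related to priority mechanisms for matroid rank valuations \cite{BEF}. Writing a scaled fractional outcome as a lottery over integral ones follows Lavi and Swamy \cite{LS}.

\section{Model and preliminaries}
There are $n\ge2$ agents and a graph $G=(V,E)$, whose vertex set is partitioned into $V_1,\dots,V_n$. An edge is \emph{internal} if both endpoints belong to one agent, and \emph{external} otherwise. For $S\subseteq V$, let $\nu(S)$ be the size of a maximum matching of $G[S]$. We write
\[
\nu_i=\nu(V_i),\qquad I=\textstyle\sum_i\nu_i,\qquad \OPT=\nu(V).
\]
For a matching $M$, let $V(M)$ be the set of covered vertices and $u_i(M)=|V(M)\cap V_i|$.

A mechanism $A$ maps the reported graph, with its partition, to a random matching. It is an $\alpha$-approximation if $\E|A(G)|\ge\OPT/\alpha$ for all $G$. If agent $i$ hides $H\subseteq V_i$ and the mechanism returns the matching $M$ of $G-H$, her \emph{payoff} is
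\[
u_i(M)+2\nu(H)\quad\text{without recourse},\qquad u_i(M)+2\nu(V_i\setminus V(M))\quad\text{with recourse}.
\]
In either model, $A$ is \emph{truthful in expectation} if the expected payoff is at most $\E\,u_i(A(G))$ for all $G$, $i$ and $H$. It is \emph{universally truthful} if it is a distribution over deterministic truthful mechanisms. Both properties are preserved under mixtures with fixed probabilities, and truthfulness with recourse implies truthfulness without it. Vertices have distinct ordered names. Ties are always broken by a fixed rule that sees only the graph in which the choice is made.

\paragraph{Exportable sets and verification}
A set $X\subseteq V_i$ is \emph{exportable} if $\nu(V_i\setminus X)=\nu_i$. The exportable sets are the independent sets of a matroid, the dual of the matching matroid of $G[V_i]$ (see \cite{Sch}). We call it the matroid of agent $i$. Its rank function, in the true graph, is denoted by $r_i$. The \emph{fine} for hiding $H\subseteq V_i$ is
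\[
\delta(H)=\nu_i-\nu(V_i\setminus H)-\nu(H)\ge0 .
\]

\begin{lemma}\label{le:ver}
Suppose that agent $i$ hides $H$.
\begin{enumerate}
\item[(a)] If $X\subseteq V_i\setminus H$ is exportable in $G-H$, then $|X|\le r_i(X)+2\delta(H)$.
\item[(b)] If $X$ is the set of her vertices that the mechanism matches by external edges, then her payoff with recourse is at most $2\nu_i+r_i(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X\subseteq V_i$. A maximum matching of $G[V_i\setminus X]$ becomes a maximum matching of $G[V_i]$ after $\nu_i-\nu(V_i\setminus X)$ augmentations, each of which covers two new vertices. The vertices of $X$ that stay uncovered form an exportable set. Hence
\[
|X|+2\nu(V_i\setminus X)\le 2\nu_i+r_i(X).
\]
In (b), the payoff is at most the left-hand side. In (a), we have $\nu(V_i\setminus X)\ge\nu(V_i\setminus H)+\nu(H)=\nu_i-\delta(H)$, and the claim follows.
\end{proof}

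The \emph{gain} of agent $i$ is $g_i(G)=\E\,u_i(A(G))-2\nu_i$. In $g_i(G-H)$ the baseline is the reported one, $2\nu(V_i\setminus H)$. The expected payoff from hiding $H$ without recourse is then $g_i(G-H)+2\nu_i-2\delta(H)$, which gives the following.

\begin{proposition}\label{prop:char}
A mechanism is truthful in expectation without recourse if and only if $g_i(G-H)\le g_i(G)+2\delta(H)$ for all $G$, $i$ and $H\subseteq V_i$.
\end{proposition}

\paragraph{Augmenting paths}
Let $M_i$ be the maximum matching of $G[V_i]$ selected by the tie-breaking rule. We call its edges \emph{links}, and a vertex \emph{free} if no link covers it. Every set of free vertices of an agent is exportable.

For the analysis, fix $\OPT-I$ vertex-disjoint augmenting paths for the matching $\bigcup_iM_i$. They can be found in its symmetric difference with a maximum matching of $G$. Since each $M_i$ is maximum, no such path lies inside one $V_i$. Each path therefore has one of five types.
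\begin{itemize}
\item Type 0: a single external edge.
\item Types 1, 2 and 3: a path of three edges, whose middle edge is a link of some agent $x$. In type 1, exactly one endpoint of the path belongs to $x$. In type 2, the endpoints belong to two different agents other than $x$. In type 3, they belong to the same agent, who is not $x$.
\item Type 4: a path with at least two links.
\end{itemize}
If $a_t$ is the number of paths of type $t$, then
\begin{equation}\label{eq:paths}
\OPT=I+a_0+a_1+a_2+a_3+a_4,\qquad I\ge a_1+a_2+a_3+2a_4 .
\end{equation}
Let $F^*$ be the set of external edges on the paths of types 0 and 1. It is a matching of size $a_0+a_1$, and \emph{its endpoints in each $V_i$ form an exportable set}. To see this, replace the link of each type-1 path by the other internal edge of that path. This gives every agent a maximum internal matching that avoids $V(F^*)$.

\begin{lemma}\label{le:mix}
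Let $\sigma,\eta\ge0$ with $3\sigma+4\eta\le1$. A mechanism is a $\frac{2}{1+\sigma}$-approximation if its expected size is always at least
\[
(1-\eta)I+\tfrac{1+\sigma}{2}\,a_0+(\sigma+\eta)(a_1+a_2+a_3).
\]
\end{lemma}

\section{Monotone markets}\label{sec:markets}
A \emph{market} consists of a linearly ordered set of left \emph{traders}, a linearly ordered set of right traders, and a set of edges. Each trader has a matroid on a ground set of its own. Each edge joins an element of a left trader to an element of a right trader. For a set $F$ of edges, $X_p(F)$ denotes the set of elements of trader $p$ that $F$ covers. A \emph{solution} is a matching $F$ such that $X_p(F)$ is independent for every $p$.

The \emph{prefix} $\le p$ is the set of edges incident to $p$ or to an earlier trader on the same side. The prefix $<p$ is defined in the same way, without $p$. Let $W(\le p)$ and $W(<p)$ be the largest sizes of solutions contained in these prefixes. A \emph{priority solution} is a solution that has exactly $W(\le p)$ edges in the prefix $\le p$, for every trader $p$ on both sides. Such a solution has maximum size, and it satisfies
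\[
|X_p(F)|=W(\le p)-W(<p).
\]

\begin{lemma}\label{le:exists}
Every market has a priority solution. Given independence oracles, one can be found in polynomial time.
\end{lemma}

Our mechanisms build markets from the reported graph. We compare the market built from $G$ with the market built from $G-H$, where $H\subseteq V_i$. The two will always have the same traders in the same orders.

\begin{definition}\label{def:shield}
Let $p$ be a trader that carries the true matroid of agent $i$ in the first market, and her reported matroid in the second. We call $p$ \emph{shielded} if
\begin{enumerate}
\item[(i)] the prefix $<p$ is the same in both markets;
\item[(ii)] every edge at $p$ in the second market is also an edge of the first;
\item[(iii)] every trader other than $p$ that meets the prefix $\le p$, in either market, has the same matroid in both.
\end{enumerate}
\end{definition}

The next statement is our counterpart of $k$-set monotonicity in \cite{FKV}.

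\begin{theorem}\label{thm:mono}
Let $F$ and $F'$ be priority solutions of the markets built from $G$ and $G-H$, respectively. If $p$ is shielded, then $|X_p(F)|\ge r_i(X_p(F'))$.
\end{theorem}
\begin{proof}
By (i) and (iii), $W(<p)$ has the same value in both markets, and $F'$ has this many edges in the prefix $<p$. Let $Y\subseteq X_p(F')$ be a truly exportable set of size $r_i(X_p(F'))$. Take the edges of $F'$ in the prefix $<p$, together with the edges of $F'$ that cover $Y$. By (i)--(iii), they form a solution of the first market, contained in the prefix $\le p$. In that market we thus have $W(\le p)\ge W(<p)+|Y|$.
\end{proof}

\section{Upper bound without recourse}
We present three mechanisms and then mix them. The first serves the paths of types 0 and 1, the second those of type 2, and the third those of type 3.

\subsection{The ordered cover}
Each agent receives a label $\xi_i$, equal to $+1$, $0$ or $-1$ with probabilities $2/5$, $1/5$ and $2/5$. We need the labels only to be $4$-wise independent. To generate them, evaluate a uniformly random polynomial of degree at most $3$ at $n$ distinct points of the field with $5^t$ elements, where $t=\lceil\log_5 n\rceil$. Then read each label from one coordinate over $\mathbb{F}_5$. This sample space has at most $(5n)^4$ points, so Algorithm~\ref{alg:cover} can enumerate it.

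\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Cover}}\label{alg:cover}
\For{each point $\xi$ of the sample space}{
Write $i\prec j$ if $\xi_i>\xi_j$, or if $\xi_i=\xi_j$ and $i<j$.\;
Give agent $i$ a left trader if $\xi_i\ge0$, and a right trader if $\xi_i\le0$. Each carries her matroid on its own copy of $V_i$.\;
For each external edge $vw$ with $v\in V_i$, $w\in V_j$ and $i\prec j$, join $v$ in the left trader of $i$ to $w$ in the right trader of $j$, provided that both traders exist.\;
Order the right traders by $\prec$, and the left traders by the reverse of $\prec$.\;
Compute a priority solution $F$. For each trader $p$ of each agent $i$, compute a matching $N_p$ of $G[V_i]$ of size $\nu_i$ that avoids $X_p(F)$.\;
}
For each $e\in E$, let $z_e$ be $5/6$ times the expected number of sets, among $F$ and all the $N_p$, that contain $e$.\;
Return a random matching that contains each edge $e$ with probability $z_e$.\label{l:round}\;
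\end{algorithm}

An agent has two traders if her label is $0$, and one otherwise. Her expected number of traders is $6/5$, which explains the factor $5/6$. We first show that line~\ref{l:round} can be carried out. By Edmonds' theorem \cite{Edm}, a vector $z\ge0$ is a convex combination of matchings if and only if two conditions hold. The edges at each vertex must have total value at most $1$, and the edges inside each set $S$ of odd size must have total value $z(S)\le(|S|-1)/2$. Such a combination can be found in polynomial time \cite{GLS}.

\begin{theorem}\label{thm:feasible}
The vector $z$ computed by \textsc{Cover} is a convex combination of matchings of $G$.
\end{theorem}
\begin{proof}
Each trader $p$ of agent $i$ covers a given vertex of $V_i$ at most once, through either $F$ or $N_p$. The edges at that vertex therefore have total value at most $\frac56\cdot\frac65=1$.

Now let $|S|$ be odd. Put $S_i=S\cap V_i$ and $d_i=|S_i|-2\nu(S_i)$. The $d_i$ are nonnegative integers with an odd sum. Fix $\xi$ and a trader $p$ of agent $i$, and split $S_i$ into three parts:
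\begin{itemize}
\item $2t_p$ vertices covered by edges of $N_p$ that lie inside $S_i$;
\item $e_p$ vertices covered, in trader $p$, by edges of $F$ whose other endpoint is in $S$;
\item the $f_p$ remaining vertices.
\end{itemize}
Counting every edge inside $S$ at both endpoints, we get
\[
2z(S)=\tfrac56\,\E\sum_p(2t_p+e_p)=|S|-\tfrac56\,\E\sum_pf_p .
\]
It therefore suffices to prove that $\E\sum_pf_p\ge6/5$.

We claim that
\begin{equation}\label{eq:defect}
f_p\ge|e_p-d_i| .
\end{equation}
Clearly $t_p\le\nu(S_i)$. At most $t_p+f_p$ edges of $N_p$ meet $S_i$. Replacing them by a maximum matching of $G[S_i]$ gives a matching of $G[V_i]$, so the maximality of $|N_p|$ yields $\nu(S_i)\le t_p+f_p$. Hence $e_p+f_p-d_i=2(\nu(S_i)-t_p)$ lies between $0$ and $2f_p$, which is \eqref{eq:defect}.

Every edge of $F$ joins a left trader to a right trader, so the sum of the $e_p$ is the same on the two sides. With \eqref{eq:defect}, this gives
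\[
\sum_pf_p\ge|\Delta|,\qquad\text{where }\Delta=\sum_i\xi_id_i .
\]
Since $\sum_id_i$ is odd, one of the following three cases applies.

\smallskip\noindent\underline{Case 1: some $d_i\ge2$.} The labels have mean zero and are pairwise independent, so $\E[\Delta\mid\xi_i]=\xi_id_i$. By Jensen's inequality, $\E|\Delta|\ge2\,\E|\xi_i|=8/5$.

\smallskip\noindent\underline{Case 2: $d_i=d_j=d_k=1$ for three distinct agents.} By $4$-wise independence, $\E[\Delta\mid\xi_i,\xi_j,\xi_k]=\xi_i+\xi_j+\xi_k$. The absolute value of this sum equals $3$, $2$ and $1$ with probabilities $\frac{16}{125}$, $\frac{24}{125}$ and $\frac{60}{125}$. By Jensen's inequality, $\E|\Delta|\ge\frac{156}{125}>\frac65$.

\smallskip\noindent\underline{Case 3: $d_i=1$ for one agent, and $d_j=0$ for all others.} By \eqref{eq:defect}, $f_p\ge1-e_p$ for the traders of $i$, and $f_p\ge e_p$ for all other traders. Every edge counted by $e_p$ at a trader of $i$ is also counted at a trader of another agent. So $\sum_pf_p$ is at least the number of traders of $i$, whose expectation is $6/5$.
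\end{proof}

\begin{lemma}\label{le:coversize}
The expected size of the output of \textsc{Cover} is at least $I+\frac{17}{30}(a_0+a_1)$.
\end{lemma}
\begin{proof}
The expected size is $\sum_ez_e=I+\frac56\E|F|$. An external edge appears in the market unless its two agents both have label $+1$ or both have label $-1$. It thus appears with probability $1-2(2/5)^2=17/25$. The edges of $F^*$ that appear form a solution, because subsets of exportable sets are exportable. Hence $\E|F|\ge\frac{17}{25}(a_0+a_1)$.
\end{proof}

We now turn to incentives.

\begin{lemma}\label{le:coveric}
\textsc{Cover} is truthful in expectation without recourse.
\end{lemma}
\begin{proof}
Fix $i$, $H\subseteq V_i$ and $\xi$. Let $p$ be the left trader of $i$, if it exists. The left traders up to $p$ belong to agents $j\succeq i$. Their edges lead to right traders of agents that come strictly after $i$ in $\prec$. Thus the prefix $\le p$ does not meet the right trader of $i$, and $p$ is shielded. By symmetry, the right trader of $i$ is shielded as well.

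Let $F$ and $F'$ be the solutions for $G$ and $G-H$. For each trader $p$ of $i$, Lemma~\ref{le:ver}(a) and Theorem~\ref{thm:mono} give
\[
|X_p(F')|\le r_i(X_p(F'))+2\delta(H)\le|X_p(F)|+2\delta(H).
\]
By the definition of $z$, we have $g_i(G)=\frac56\,\E\sum_{p\text{ of }i}|X_p(F)|$, and similarly for $G-H$. The agent has $6/5$ traders in expectation, so $g_i(G-H)\le g_i(G)+2\delta(H)$. Proposition~\ref{prop:char} completes the proof.
\end{proof}

\subsection{Lending links to two agents}
In Algorithm~\ref{alg:relay}, some agents are \emph{lenders}. The vertices covered by their links remain covered, but possibly by external edges.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Relay}}\label{alg:relay}
Independently make each agent a left agent, a right agent or a lender, with probabilities $2/5$, $2/5$ and $1/5$.\label{l:roles}\;
Toss one fair coin to decide whether the \emph{head} of each link of a lender is its endpoint with the smaller or the larger name. The other endpoint is its \emph{tail}.\;
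Give each left or right agent one trader, on her side, carrying her matroid. Give each lender a left trader on her heads and a right trader on her tails, in which all sets are independent.\;
On each side put the lenders first, and otherwise order the traders by index.\;
Include the links of the lenders, and the edges of $G$ that join a left agent to a right agent, a left agent to a tail, or a head to a right agent.\;
Compute a priority solution $F$. Return $F$ together with, for each left or right agent $i$, a matching of $G[V_i]$ of size $\nu_i$ that avoids $V(F)$.\;
\end{algorithm}

Each vertex occurs in at most one trader, so the output is a matching. The links alone cover all heads and tails, and the lenders come first. Hence $F$ covers all heads and tails too. If the lenders have $L$ links in total, the output has size $I+|F|-L$.

\begin{lemma}\label{le:relay}
The expected size of the output of \textsc{Relay} is at least $I+\frac8{25}a_0+\frac4{125}a_2$. For every fixed choice of the roles and of the coin, \textsc{Relay} is truthful with recourse.
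\end{lemma}
\begin{proof}
A path of type 0 lies in the market if one of its two agents is a left agent and the other a right agent. This has probability $8/25$. A path of type 2 lies in the market if the same holds for the owners of its endpoints, the owner of its link is a lender, and the link is suitably oriented. This has probability $\frac8{25}\cdot\frac15\cdot\frac12=\frac4{125}$. Augmenting the $L$ links along all these paths gives a solution, since their endpoints are free. The bound follows because $F$ has maximum size.

Suppose that agent $i$ hides $H$. If she is a lender, her covered vertices are exactly those of a matching of $G[V_i\setminus H]$. Her payoff is then at most $2\nu_i$, which she gets by reporting truthfully. Otherwise she has a single trader $p$, and it is shielded. Let $F'$ be the solution for $G-H$. By Lemma~\ref{le:ver}(b) and Theorem~\ref{thm:mono}, her payoff is at most $2\nu_i+r_i(X_p(F'))\le2\nu_i+|X_p(F)|$. This is again her truthful utility.
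\end{proof}

\subsection{Lending links to one agent}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Borrow}}\label{alg:borrow}
Independently make each agent a borrower or a lender, with probability $1/2$ each. Let $\Lambda$ be the set of links of the lenders.\;
\For{each borrower $i$, in order of index}{
Find a largest set $B\subseteq\Lambda$ whose $2|B|$ endpoints can be matched to an exportable set $X\subseteq V_i$.\label{l:choose}\;
Add these $2|B|$ edges to the output, with a matching of $G[V_i\setminus X]$ of size $\nu_i$. Remove $B$ from $\Lambda$.\;
}
Add the links that remain in $\Lambda$ to the output.\;
\end{algorithm}

Let $G_i(\Lambda)$ be the graph formed by $G[V_i]$, the links in $\Lambda$, and the edges of $G$ between $V_i$ and $V(\Lambda)$. Line~\ref{l:choose} of Algorithm~\ref{alg:borrow} is a maximum-weight matching problem in this graph. Its objectives, in lexicographic order, are to cover $V(\Lambda)$, to use as many edges of $G[V_i]$ as possible, and to use as few links of $\Lambda$ as possible.

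\begin{lemma}\label{le:borrow}
The expected size of the output of \textsc{Borrow} is at least $I+a_3/8$, and \textsc{Borrow} is truthful in expectation without recourse.
\end{lemma}
\begin{proof}
If $T$ links are removed from $\Lambda$ in total, the output has size $I+T$. Call a path of type 3 \emph{live} if its link belongs to a lender and its endpoints to a borrower. This has probability $1/4$. A borrower removes at least as many links as she has live paths whose link is still in $\Lambda$ at her turn. At most $T$ live paths lose their link before that turn. So $2T$ is at least the number of live paths, and $\E\,T\ge a_3/8$.

Fix the roles, and let agent $i$ hide $H$. As a lender she has gain $0$, whatever she reports. As a borrower she faces a set $\Lambda$ that does not depend on her report. Let $B'$ and $X'$ be chosen for her in $G-H$. By Lemma~\ref{le:ver}(a), deleting at most $2\delta(H)$ vertices from $X'$ makes it truly exportable. Drop from $B'$ every link with an endpoint matched to a deleted vertex. What remains is a valid choice in $G$, so $2|B'|\le2|B|+4\delta(H)$. She is a borrower with probability $1/2$, and hence $g_i(G-H)\le g_i(G)+2\delta(H)$. Proposition~\ref{prop:char} applies.
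\end{proof}

\subsection{Combining the mechanisms}

\begin{theorem}\label{thm:main}
For any number of agents, there is a polynomial-time $1.99$-approximation mechanism that is truthful in expectation without recourse.
\end{theorem}
\begin{proof}
Run \textsc{Cover}, \textsc{Relay} and \textsc{Borrow} with probabilities $0.8$, $0.158$ and $0.042$. The mixture is truthful by Lemmas~\ref{le:coveric}, \ref{le:relay} and~\ref{le:borrow}. By Lemmas~\ref{le:coversize}, \ref{le:relay} and~\ref{le:borrow}, its expected size is at least
\[
I+0.5038\,a_0+0.45\,a_1+0.005056\,a_2+0.00525\,a_3 .
\]
Apply Lemma~\ref{le:mix} with $\eta=0$ and $\sigma=1/199<0.00503$.
\end{proof}

\section{Upper bound with recourse}
\textsc{Relay} is already truthful with recourse. We now replace the other two mechanisms.

\subsection{A universally truthful mechanism}
In place of \textsc{Cover} we use \textsc{Split}. This is \textsc{Relay} with a different line~\ref{l:roles}: a uniformly random set of $\lfloor n/2\rfloor$ agents are left agents, and all others are right agents. It is essentially the rule of \cite{AFKP} on a balanced split, and it is universally truthful with recourse by Lemma~\ref{le:relay}. Two agents are separated with probability $\lfloor n/2\rfloor\lceil n/2\rceil/\binom n2\ge\frac{n+1}{2n}$, and the separated edges of $F^*$ form a solution. So the expected size of \textsc{Split} is at least
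\begin{equation}\label{eq:split}
I+\tfrac{n+1}{2n}(a_0+a_1).
\end{equation}

In place of \textsc{Borrow} we use Algorithm~\ref{alg:greedy}, in which a borrower may also break her own internal edges. She may then consume many links for a small gain, so we keep borrowers rare.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{FreeBorrow}}\label{alg:greedy}
Independently make each agent a borrower, a lender or idle, with probabilities $1/9$, $4/9$ and $4/9$. Let $\Lambda$ be the set of links of the lenders.\;
\For{each borrower $i$, in order of index}{
Augment $\Lambda\cup M_i$ to a maximum matching $N_i$ of $G_i(\Lambda)$.\;
Add $N_i\setminus\Lambda$ to the output, and replace $\Lambda$ by $\Lambda\cap N_i$.\;
}
Add the links that remain in $\Lambda$, and the links of the idle agents, to the output.\;
\end{algorithm}

\begin{lemma}\label{le:free}
The expected size of the output of \textsc{FreeBorrow} is at least $\frac{44}{45}I+\frac{16}{405}a_3$, and \textsc{FreeBorrow} is universally truthful with recourse.
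\end{lemma}
\begin{proof}
Consider the turn of a borrower $i$. Let $k_i=|N_i|-|\Lambda|-\nu_i$, and let $b_i$ be the number of links she removes from $\Lambda$. Since $N_i$ covers $V(\Lambda)$, each removed link is replaced by two external edges. Hence $|N_i|\ge|\Lambda|+b_i$, that is, $b_i\le k_i+\nu_i$. Let $K$ and $T$ be the sums of the $k_i$ and of the $b_i$ over all borrowers. The output has size $I+K$, and $\E\,T\le\E K+I/9$.

Take a path of type 3 with link $\lambda$ and endpoints in $V_i$. Let $D$ be the event that $\lambda$ is removed by a borrower of index less than $i$. Given the roles of the other agents, $D$ occurs when $i$ is a borrower if and only if it occurs when $i$ is idle. Therefore
\[
\Pr[i\text{ is a borrower and }D]=\tfrac14\Pr[i\text{ is idle and }D]\le\tfrac14\Pr[\lambda\text{ is removed}].
\]
So $i$ is a borrower and finds $\lambda$ in $\Lambda$ with probability at least $\frac4{81}-\frac14\Pr[\lambda\text{ is removed}]$. The number $k_i$ is at least the number of her paths for which this happens. Distinct paths have distinct links, and summing over the paths gives
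\[
\E K\ge\tfrac4{81}a_3-\tfrac14\E\,T\ge\tfrac4{81}a_3-\tfrac14\E K-\tfrac1{36}I .
\]
This rearranges to $\E K\ge\frac{16}{405}a_3-\frac1{45}I$.

For truthfulness, fix the roles. A lender or an idle agent has payoff at most $2\nu_i$, as in Lemma~\ref{le:relay}, and gets $2\nu_i$ by reporting truthfully. A borrower faces a set $\Lambda$ that does not depend on her report. If she hides vertices, the matching chosen at her turn and her private matching together form a matching $N$ of the true graph $G_i(\Lambda)$ that covers $V(\Lambda)$. Her payoff is $2|N|-2|\Lambda|\le2|N_i|-2|\Lambda|$, and the right-hand side is her truthful utility.
\end{proof}

\begin{theorem}\label{thm:rec}
For every $n\ge2$, there is a polynomial-time mechanism that is universally truthful with recourse and has approximation ratio at most $2-\frac{2}{85n+131}$.
\end{theorem}
\begin{proof}
Let $\sigma=1/(85n+130)\le1/300$ and $\eta=58\sigma/45$, so that $\sigma+\eta=103\sigma/45$. Run \textsc{Split}, \textsc{Relay} and \textsc{FreeBorrow} with probabilities $85n\sigma$, $72\sigma$ and $58\sigma$. All three are universally truthful with recourse. By \eqref{eq:split} and Lemmas~\ref{le:relay} and~\ref{le:free}, the expected size is at least $(1-\eta)I+\sum_{t=0}^3c_ta_t$, where
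\begin{align*}
c_0&=\tfrac{85(n+1)}2\sigma+\tfrac{576}{25}\sigma\ge\tfrac{85n+131}2\sigma=\tfrac{1+\sigma}2, &
c_1&=\tfrac{85(n+1)}2\sigma\ge\sigma+\eta,\\
c_2&=\tfrac{288}{125}\sigma\ge\sigma+\eta, &
c_3&=\tfrac{928}{405}\sigma\ge\sigma+\eta .
\end{align*}
Lemma~\ref{le:mix} gives the ratio $2/(1+\sigma)=2-2/(85n+131)$.
\end{proof}

\subsection{Discussion}\label{sec:disc}
The proof of Lemma~\ref{le:coveric} does not extend to recourse. Without recourse, a payoff depends only on the probability with which each vertex is matched, and Theorem~\ref{thm:feasible} controls these probabilities. With recourse, correlations matter too. If an agent hides a vertex adjacent to two reported vertices, she prefers those two to be matched in different outcomes, so that one of them is always left for the hidden vertex. The decomposition of $z$ may separate them in this way.

This is the only obstacle to a bound independent of $n$. The proof of Theorem~\ref{thm:rec} uses nothing about \textsc{Split} beyond truthfulness and \eqref{eq:split}. Any mechanism that is truthful with recourse and has expected size at least $I+(\frac12+\varepsilon)(a_0+a_1)$ would therefore give ratio $2-\Omega(\varepsilon)$. We conjecture that such a mechanism exists for some absolute constant $\varepsilon>0$.

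\appendix
\section{Postponed proofs}

\subsection{Proof of Lemma \ref{le:mix}}
\begin{proof}
Let $\rho=(1+\sigma)/2$. The hypothesis $3\sigma+4\eta\le1$ says that $2(1-\eta-\rho)\ge\rho$. By \eqref{eq:paths},
\[
(1-\eta)I\ge\rho I+(1-\eta-\rho)(a_1+a_2+a_3+2a_4).
\]
Also $(1-\eta-\rho)+(\sigma+\eta)=\rho$. The expected size is thus at least $\rho(I+a_0+a_1+a_2+a_3+a_4)=\rho\,\OPT$.
\end{proof}

\subsection{Proof of Lemma \ref{le:exists}}
\begin{proof}
Define a matroid $\mathcal L$ on the edges of the market. A set is independent in $\mathcal L$ if its left endpoints are distinct and form an independent set in every left trader. This matroid is a direct sum, with one component for each left trader. Define $\mathcal R$ in the same way on the right. The solutions are the common independent sets of $\mathcal L$ and $\mathcal R$.

We use the following theorem of Kundu and Lawler \cite{KL}. For any two common independent sets $J_1$ and $J_2$, there is a common independent set $K\subseteq J_1\cup J_2$ that spans $J_1$ in $\mathcal L$ and spans $J_2$ in $\mathcal R$. In our setting, $K$ then has at least as many edges as $J_1$ at each left trader, and at least as many as $J_2$ at each right trader. In particular, $|K|\ge|J_2|$.

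Consider the left traders in order. Suppose that $J_1$ is a solution in the prefix $<p$ that has $W(\le q)$ edges in the prefix $\le q$ for every $q$ before $p$. Let $J_2$ be a largest solution in the prefix $\le p$. Then $K$ lies in the prefix $\le p$ and has the same property for every $q$ up to and including $p$. By induction, some solution is optimal for all left prefixes. By symmetry, some solution is optimal for all right prefixes. Applying the theorem once more to these two solutions gives a priority solution.

To compute one, let the weight of an edge be the number of traders $p$ such that it lies in the prefix $\le p$. A solution has weight at most $\sum_pW(\le p)$, with equality exactly when it is a priority solution. Weighted matroid intersection \cite{Sch} therefore finds one in polynomial time. For the matroid of an agent, independence is tested by a maximum matching computation.
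\end{proof}

\end{document}
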